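\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\mP{\mathrm{P}}
\def\mQ{\mathrm{Q}}
\def\PQ{\mP\otimes\mQ}
\def\AP{\mathcal{A}_{\mP}}
\def\AQ{\mathcal{A}_{\mQ}}
\def\cH{\mathcal{H}}
\def\kk{\mathsf{k}}
\def\one{\mathbf{1}}
\def\tpi{\widetilde{\pi}}
\newcommand{\an}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Entropy regularized optimal transport without compactness:\\ weak limits of plans, potentials and divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

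\begin{document}
\maketitle

\begin{abstract}
We prove central limit theorems for the couplings and the potentials of entropy regularized optimal transport between probabilities with unbounded support. The regularization parameter is arbitrary, and the marginals need only have tails of order $\exp(-t^\beta)$ for some $\beta>0$. This covers all sub-Gaussian and all log-concave laws. For the couplings, both the cost and the test function may be unbounded and discontinuous. No spectral gap is assumed, and we show that there may be none for sub-Gaussian marginals. We also show that finiteness of all moments is not enough for the parametric rate. Finally, we characterize the laws with finite second moment for which the two-sample Sinkhorn divergence has a weak limit at rate $n$ under the null hypothesis. If the self-transport kernel has finite trace, the limit is a weighted sum of chi-squares. Otherwise the rescaled statistic tends to infinity.
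\end{abstract}

\section{Introduction}
Optimal transport compares two probabilities through the cheapest way of coupling them. In statistical practice it is commonly used with an entropic penalty \cite{Cuturi}. Given probabilities $\mP,\mQ$ on a Polish space $\Omega$, a Borel cost $c\geq0$ and $\epsilon>0$, one solves
\begin{equation}\label{primal}
S_\epsilon(\mP,\mQ)=\min_{\pi\in\Pi(\mP,\mQ)}\int c\,d\pi+\epsilon H(\pi\mid\PQ),
\end{equation}
where $\Pi(\mP,\mQ)$ is the set of couplings and $H$ is the relative entropy. The following facts hold whenever $c\in L^1(\PQ)$; see \cite[Theorems 4.2 and 4.7]{Nutz}. The minimizer $\pi_{\mP,\mQ}$ is unique, and it is the only coupling whose density with respect to $\PQ$ has the form
\[
\xi_{\mP,\mQ}(x,y)=e^{(f_{\mP,\mQ}(x)+g_{\mP,\mQ}(y)-c(x,y))/\epsilon},\qquad f_{\mP,\mQ}\in L^1(\mP),\ g_{\mP,\mQ}\in L^1(\mQ).
\]
The potentials $(f_{\mP,\mQ},g_{\mP,\mQ})$ are unique up to adding opposite constants, and they attain the supremum in
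\begin{equation}\label{dual}
S_\epsilon(\mP,\mQ)=\sup_{f\in L^1(\mP),\,g\in L^1(\mQ)}\int f\,d\mP+\int g\,d\mQ-\epsilon\int e^{(f(x)+g(y)-c(x,y))/\epsilon}\,d\mP(x)d\mQ(y)+\epsilon .
\end{equation}
The marginal constraints read
\begin{equation}\label{system}
f_{\mP,\mQ}=-\epsilon\log\int e^{(g_{\mP,\mQ}(y)-c(\cdot,y))/\epsilon}d\mQ(y),\qquad
g_{\mP,\mQ}=-\epsilon\log\int e^{(f_{\mP,\mQ}(x)-c(x,\cdot))/\epsilon}d\mP(x),
\end{equation}
and we use these formulas to define the potentials at every point.

Let $\mP_n$ and $\mQ_m$ be the empirical measures of two independent i.i.d.\ samples. For the quadratic cost, compactly supported marginals and bounded $\eta$, Gonz\'alez-Sanz, Loubes and Niles-Weed \cite{GLN} proved that
\begin{equation}\label{cltIntro}
\sqrt{\frac{nm}{n+m}}\int\eta\,(d\pi_{\mP_n,\mQ_m}-d\pi_{\mP,\mQ})\xrightarrow{w}\mathcal N(0,\sigma_\lambda^2(\eta))\qquad\text{if }\frac m{n+m}\to\lambda,
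\end{equation}
with the variance conjectured in \cite{HLP}. They also found the weak limits of the potentials and of the Sinkhorn divergence \cite{GPC}
\[
D_\epsilon(\mP,\mQ)=S_\epsilon(\mP,\mQ)-\tfrac12S_\epsilon(\mP,\mP)-\tfrac12S_\epsilon(\mQ,\mQ).
\]
These results do not apply even to a pair of Gaussian laws. The purpose of this paper is to remove the compactness assumption.

Our main result, Theorem~\ref{Th:couplings}, gives \eqref{cltIntro} for every $\epsilon>0$ and every pair of probabilities on $\R^d$ such that
\begin{equation}\label{weibull}
\int e^{\|x\|^\beta}d(\mP+\mQ)(x)<\infty\qquad\text{for some }\beta>0 .
\end{equation}
The cost may be any power $\|x-y\|^p$ plus a bounded Borel function, and $\eta$ may be any Borel function of polynomial growth. The theorem also bounds the linearization error for all sample sizes. Some condition of the type \eqref{weibull} is needed: in Proposition~\ref{Prop:moments} all moments are finite and $\eta$ is bounded, but the left-hand side of \eqref{cltIntro} is not tight. From Theorem~\ref{Th:couplings} we deduce functional central limit theorems for the potentials and for the entropic transport map (Theorem~\ref{Th:potentials} and Corollary~\ref{Cor:map}).

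The argument of \cite{GLN} inverts the operator $1-\AQ\AP$, where $\AP$ and $\AQ$ are the two conditional expectations under $\pi_{\mP,\mQ}$. For sub-Gaussian marginals this inverse can be unbounded (Proposition~\ref{Prop:nogap}), so even the finiteness of $\sigma^2_\lambda(\eta)$ requires a proof. We obtain it by studying the level sets of the influence function. We then control the linearization error by a symmetrized relative entropy, which requires neither an inverse nor the parametric rate for the potentials.

The Sinkhorn divergence behaves differently. Let $\mP$ have finite second moment and let $\mP_n,\mP_m'$ be independent empirical measures of $\mP$ with comparable sizes. For the quadratic cost, Theorem~\ref{Th:div} states that
\[
\frac{nm}{n+m}D_\epsilon(\mP_n,\mP'_m)\ \text{ has a weak limit}\quad\Longleftrightarrow\quad\int\xi_{\mP,\mP}(x,x)\,d\mP(x)<\infty .
\]
This condition holds for all Gaussian laws and fails for some sub-Gaussian ones.

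\subsection{State of the art}
For the optimal value $S_\epsilon$ with quadratic cost, the central limit theorem is known for sub-Gaussian marginals \cite{MNW,dBGLN}. For the optimizers, the finite case is treated in \cite{KTM} and the countable case in \cite{HKM}. Compact supports and smooth costs are covered by \cite{GLN} and, independently, by \cite{GKRS}; see also the recent work \cite{AMR}. Gonz\'alez-Sanz and Hundrieser \cite{GH} extended \eqref{cltIntro} to bounded measurable costs on Polish spaces. They leave unbounded costs open and name the eigenvalue gap as the main obstacle. The role of compactness is also discussed in \cite[Section 7.1]{GKRS}. Theorem~\ref{Th:couplings} contains the limit \eqref{cltIntro} of \cite{GLN} and \cite{GH} as special cases.

The limit theorem of \cite{HLP} allows unbounded supports, but it concerns a different estimator and assumes $\xi_{\mP,\mQ}\in L^2(\PQ)$ and a spectral gap. For the Sinkhorn optimizers with continuous unbounded marginals, the results we are aware of give consistency or rates rather than weak limits. For example, \cite{WMA} gives rates slower than the parametric one for entropic maps, and \cite{GM} gives parametric rates when one marginal is sub-Gaussian and the other is finitely supported. The null limit of the Sinkhorn divergence is known for finite \cite{BCP} and compact \cite{GLN,GKRS} supports.

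Several of our tools have precedents. Subtracting from $\eta$ its projection onto direct sums comes from \cite{HLP}. Working in empirical norms, with the marginal errors of the population density, comes from \cite{RS}. The symmetrized relative entropy is used for stability estimates in \cite{GN}, and Step~2 of our main proof is an elementary weak Poincar\'e inequality in the sense of \cite{RW}. Bounds on $\int\xi_{\mP,\mQ}^2$ by covering numbers appear in \cite{Stromme}. The Hilbert space embedding in Section~\ref{sec:div} is that of \cite{Feydy,LLMST}.

\subsection{Outline of the paper}
Section~\ref{sec:couplings} treats the couplings and contains the main argument. Section~\ref{sec:potentials} derives the limit of the potentials from it, and Section~\ref{sec:div} treats the Sinkhorn divergence. The routine lemmas are proved in Appendix~\ref{app:lemmas} and the two counterexamples in Appendix~\ref{app:examples}.

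\subsection{Notations}
We write $\mu(\phi)=\int\phi\,d\mu$ and $(a\oplus b)(x,y)=a(x)+b(y)$, and $L^2_0(\mu)$ denotes the centered functions in $L^2(\mu)$. The population objects are abbreviated as $\pi,\xi,f,g$ and the empirical ones as $\pi_{n,m},f_{n,m},g_{n,m}$. Outside Section~\ref{sec:div} we normalize by $\mQ(g)=\mQ_m(g_{n,m})=0$. The one-sample case is included through the convention $\mP_\infty=\mP$, $\mQ_\infty=\mQ$. We set
\[
N=\min(n,m),\qquad \ell=\log N,\qquad r_{n,m}=(1/n+1/m)^{-1/2},
\]
with $3\le N<\infty$. Limits are taken as $N\to\infty$ and $r_{n,m}^2/n\to\lambda\in[0,1]$.

For $\eta\in L^1(\pi)$, the conditional expectations given each coordinate are
\[
\eta_X=\int\eta(\cdot,y)\xi(\cdot,y)\,d\mQ(y),\qquad\eta_Y=\int\eta(x,\cdot)\xi(x,\cdot)\,d\mP(x).
\]
Similarly, $\AP a=\int a(x)\xi(x,\cdot)d\mP(x)$ and $\AQ b=\int b(y)\xi(\cdot,y)d\mQ(y)$. For a function $F(x,y)$ that may depend on the samples, let
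\[
\an{F}_q=\Big(\E\int|F|^q\,d(\mP_n\otimes\mQ_m)\Big)^{1/q}.
\]
This is an $L^q$ norm on a probability space, and it equals $\|F\|_{L^q(\PQ)}$ when $F$ is deterministic. The constants $C,\kappa>0$ may change from line to line. They may depend on the marginals, the cost and the fixed parameters, but not on $n$, $m$ or $\eta$. In the proofs we take $\epsilon=1$, which amounts to replacing $c$ by $c/\epsilon$ or, for the quadratic cost, $x$ by $x/\sqrt\epsilon$.

\section{Central limit theorem for the couplings}\label{sec:couplings}
Fix a Borel function $|\cdot|:\Omega\to[0,\infty)$, which measures the size of a point. For $z=(x,y)$ put $|z|=\max(|x|,|y|)$, and let $K_R=\{z:|z|\le R\}$. We make two assumptions.
\begin{itemize}
\item[(C)] There are $C_0,p,k>0$ such that $0\le c(z)\le C_0(1+|z|)^p$ and, for every $R\ge1$, the set $K_R$ is a disjoint union of at most $C_0R^k$ Borel rectangles $I\times J$ on each of which $\sup c-\inf c\le C_0$. We call these rectangles \emph{cells}.
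\item[(T)] There are $t_0>0$ and $\beta\in(0,p]$ such that $\int e^{t_0|x|^\beta}d(\mP+\mQ)(x)<\infty$.
\end{itemize}
On $\R^d$ with the Euclidean norm, (C) holds for $\|x-y\|^p$ plus any nonnegative bounded Borel function: use a grid of mesh $R^{-\max(p-1,0)}$. For a bounded cost on any Polish space, both assumptions hold for all marginals with $|\cdot|=0$. We set
\[
\gamma=\beta/p\in(0,1],\qquad[\eta]_\theta=\sup_z|\eta(z)|e^{-|z|^\theta}.
\]
Functions of polynomial growth have $[\eta]_\theta<\infty$ for every $\theta>0$.

\begin{Theorem}\label{Th:couplings}
Assume {\rm(C)} and {\rm(T)}, and let $\epsilon>0$ and $0<\theta<\beta\gamma$. For every Borel function $\eta$ with $[\eta]_\theta<\infty$, the system
\begin{equation}\label{normal}
a+\AQ b=\eta_X-\pi(\eta),\qquad\AP a+b=\eta_Y-\pi(\eta)
\end{equation}
has a unique solution $(a_\eta,b_\eta)\in L^2_0(\mP)\times L^2_0(\mQ)$. It satisfies $\|a_\eta\|_{L^2(\mP)}+\|b_\eta\|_{L^2(\mQ)}\le C[\eta]_\theta$, and
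\begin{equation}\label{remainder}
\E\big|\pi_{n,m}(\eta)-\pi(\eta)-\mP_n(a_\eta)-\mQ_m(b_\eta)\big|\le C[\eta]_\theta\,\frac{e^{-\kappa(\log N)^\gamma}}{\sqrt N}.
\end{equation}
\end{Theorem}

For the quadratic cost and sub-Gaussian marginals we have $\gamma=1$. Any $\theta<2$ is then allowed, and the error is $O(N^{-1/2-\kappa})$. The classical central limit theorem gives the following consequence.

\begin{Corollary}\label{Cor:couplings}
Under the assumptions of Theorem~\ref{Th:couplings},
\[
r_{n,m}\big(\pi_{n,m}(\eta)-\pi(\eta)\big)\xrightarrow{w}\mathcal N(0,\sigma^2_\lambda(\eta)),\qquad\sigma_\lambda^2(\eta)=\lambda\|a_\eta\|^2_{L^2(\mP)}+(1-\lambda)\|b_\eta\|^2_{L^2(\mQ)}.
\]
\end{Corollary}

\begin{Remark}\label{Rem:unique}
Let $\mathcal S$ be the closure in $L^2(\pi)$ of $\{a\oplus b:a\in L^2(\mP),\,b\in L^2(\mQ)\}$. The system \eqref{normal} says that $\pi(\eta)+a\oplus b$ is the orthogonal projection of $\eta$ onto $\mathcal S$. Since $\pi$ is equivalent to $\PQ$, it has at most one centered solution. Applied to the pair $(a,-\AP a)$ with $\eta=0$, this shows that $1-\AQ\AP$ is injective on $L^2_0(\mP)$, and likewise $1-\AP\AQ$ is injective on $L^2_0(\mQ)$. Hence
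\[
a_\eta=(1-\AQ\AP)^{-1}(\eta_X-\AQ\eta_Y),\qquad b_\eta=(1-\AP\AQ)^{-1}(\eta_Y-\AP\eta_X),
\]
and the variance is that of \cite{GLN,HLP}. The inverses may now be unbounded. That their arguments lie in their domains is part of the theorem.
\end{Remark}

The next two results concern the cost $\frac12\|x-y\|^2$ and any given $\epsilon>0$. The first shows that (T) does not provide a spectral gap. The second shows that (T) cannot be replaced by polynomial moment conditions.

\begin{Proposition}\label{Prop:nogap}
There is a sub-Gaussian law $\mP=\mQ$ on $\R$ such that $\AP$ has norm $1$ on $L^2_0(\mP)$ and $\int\xi(x,x)\,d\mP(x)=\infty$.
\end{Proposition}

\begin{Proposition}\label{Prop:moments}
There are a law $\mP=\mQ$ on $\R^2$, with $\int\exp(\log^q(e+\|x\|))\,d\mP(x)<\infty$ for all $q\ge1$, and a bounded Borel function $\eta$ such that $\sqrt n(\pi_{n,n}(\eta)-\pi(\eta))$ is not tight.
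\end{Proposition}

\subsection{Applications}
Take the quadratic cost and any marginals satisfying \eqref{weibull}. With $\eta=c$, Corollary~\ref{Cor:couplings} gives the asymptotic normality of the empirical Sinkhorn cost $\pi_{n,m}(c)$ of \cite{Cuturi}. With $\eta=\one_{\{\|x-y\|^2\le t\}}$, it gives that of the colocalization measure of \cite{KTM} at each fixed $t$. Both were obtained in \cite{GLN} for compact supports. With $\eta=x_iy_j$ it covers the cross moments of the coupling. In all these cases \eqref{remainder} shows in addition that the bias is $o(N^{-1/2})$.

\subsection{Proof of Theorem~\ref{Th:couplings}}
Assumption (T) gives $\pi(K_R^c)\le Ce^{-\kappa R^\beta}$. We also use the following estimates, proved in Appendix~\ref{app:lemmas}.

\begin{Lemma}\label{Lem:apriori}
Under {\rm(C)} and {\rm(T)}:
\begin{enumerate}[(i)]
\item $\an{f}_q+\an{g}_q+\an{f_{n,m}}_q+\an{g_{n,m}}_q\le Cq^{1/\gamma}$ for all $q\ge1$;
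\item $(\PQ)(\xi<e^{-s})\le Ce^{-\kappa s^\gamma}$ for all $s\ge0$;
\item $\int_{K_R}\xi^2\,d(\PQ)\le CR^k$ for all $R\ge1$, and $\xi\in L^{7/4}(\PQ)$.
\end{enumerate}
\end{Lemma}

\medskip\noindent{\it Step 1: The influence function of a bounded $\eta$.}
The following lemma replaces the boundedness of $(1-\AQ\AP)^{-1}$.

\begin{Lemma}\label{Lem:levels}
If $|\eta|\le1$, then \eqref{normal} has a solution in $L^2_0(\mP)\times L^2_0(\mQ)$, and
\[
\mP(|a_\eta|>t)+\mQ(|b_\eta|>t)\le C\exp(-\kappa t^{\beta\gamma/k}),\qquad t\ge0 .
\]
\end{Lemma}

\begin{proof}
We first recall why the elements of $\mathcal S$ are direct sums (cf.\ \cite{RT}). Such an element is the $\pi$-a.e., hence $\PQ$-a.e., limit of a sequence $a_j\oplus b_j$. By Fubini's theorem there is $y_0$ such that $a_j+b_j(y_0)$ has a finite limit $\mP$-a.e. Then $b_j-b_j(y_0)$ has a finite limit $\mQ$-a.e. The projection of $\eta$ onto $\mathcal S$ can therefore be written as $U(x)-V(y)$, with $U,V$ real-valued and measurable. Adding a constant to both, we assume that $0$ is a median of $U$ under $\mP$.

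For $t\in\R$ let
\[
\Gamma_t=\{(x,y):U(x)>t\ge V(y)\}\cup\{(x,y):V(y)>t\ge U(x)\}.
\]
The function $\one_{\{U>t\}}-\one_{\{V>t\}}$ belongs to $\mathcal S$. It equals the sign of $U-V$ on $\Gamma_t$ and vanishes elsewhere. Since it is orthogonal to $\eta-(U-V)$,
\begin{equation}\label{cutUpper}
\int_{\Gamma_t}|U-V|\,d\pi\le\pi(\Gamma_t).
\end{equation}

We now prove an opposite inequality on each cell, for most $t$. Fix $R\ge1$ and a cell $I\times J$ of $K_R$ with positive $\pi$-mass. Let $\tau$ be the probability proportional to $e^{f\oplus g}\one_{I\times J}\,\PQ$. It is a product measure, and by (C) the law $\pi(\cdot\mid I\times J)$ has a density with values in $[e^{-C_0},e^{C_0}]$ with respect to $\tau$. Let $m_U,m_V$ be medians of $U,V$ under $\tau$, and put $L=8e^{2C_0}$. We claim that if $|t-m_U|>L$ and $|t-m_V|>L$, then
\[
\tau(\Gamma_t')\ge\tfrac14\tau(\Gamma_t),\qquad\text{where }\Gamma_t'=\Gamma_t\cap\{|U-V|>L\}.
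\]
Indeed, $U$ and $V$ are independent under $\tau$, and there are three cases.
\begin{itemize}
\item If the medians lie on opposite sides of $t$, say $m_V<t<m_U$, then $\Gamma'_t$ contains $\{U\ge m_U,V\le m_V\}$, which has probability at least $1/4$.
\item If both lie below $t$, then $\Gamma_t'$ contains the disjoint events $\{U>t,V\le m_V\}$ and $\{V>t,U\le m_U\}$. Their probabilities add up to at least $\frac12\tau(U>t)+\frac12\tau(V>t)\ge\frac12\tau(\Gamma_t)$.
\item If both lie above $t$, the same argument applies to $\{U\le t,V\ge m_V\}$ and $\{V\le t,U\ge m_U\}$.
\end{itemize}
For such $t$, the bounds on the density give
\begin{equation}\label{cutLower}
\int_{\Gamma_t\cap(I\times J)}|U-V|\,d\pi\ge\frac{Le^{-2C_0}}4\,\pi(\Gamma_t\cap(I\times J))=2\pi(\Gamma_t\cap(I\times J)).
\end{equation}

Call $t$ \emph{good} if it is at distance more than $L$ from the two medians of each such cell of $K_R$. The levels that are not good have Lebesgue measure at most $t_R=4LC_0R^k$. For good $t$, summing \eqref{cutLower} over the cells and using \eqref{cutUpper} gives $2\pi(\Gamma_t\cap K_R)\le\pi(\Gamma_t)$. Hence
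\[
\pi(\Gamma_t)\le2\pi(K_R^c)\le Ce^{-\kappa R^\beta}.
\]
Lemma~\ref{Lem:apriori}(ii), with $s$ a small multiple of $R^\beta$, then yields
\[
(\PQ)(\Gamma_t)\le e^s\pi(\Gamma_t)+(\PQ)(\xi<e^{-s})\le Ce^{-\kappa R^{\beta\gamma}}.
\]
Choose a good $t\in(0,t_R+1]$, and put $\alpha_1=\mP(U>t)\le1/2$ and $\alpha_2=\mQ(V>t)$. Then
\[
(\PQ)(\Gamma_t)=\alpha_1(1-\alpha_2)+\alpha_2(1-\alpha_1)\ge\max(\alpha_1,\alpha_2/2).
\]
The same holds for a good $t\in[-t_R-1,0)$, with $\alpha_1=\mP(U\le t)$ and $\alpha_2=\mQ(V\le t)$. Therefore
\[
\mP(|U|>t_R+1)+\mQ(|V|>t_R+1)\le Ce^{-\kappa R^{\beta\gamma}}\qquad\text{for all }R\ge1 .
\]
In particular $U$ and $V$ are square integrable, with means bounded by $C$. Since $\mathcal S$ contains the constants, $\mP(U)-\mQ(V)=\pi(\eta)$. The lemma follows with $a_\eta=U-\mP(U)$ and $b_\eta=\mQ(V)-V$.
\end{proof}

\medskip\noindent{\it Step 2: An entropy estimate.}
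Define
\[
\tpi=\xi\,\mP_n\otimes\mQ_m,\qquad h=(f_{n,m}-f)\oplus(g_{n,m}-g),
\]
so that $\pi_{n,m}=e^h\tpi$. Write $h=u\oplus v$ with $u=\int h(\cdot,y)\,d\mQ_m(y)$. Jensen's inequality gives $\an u_3+\an v_3\le3\an h_3$, and Lemma~\ref{Lem:apriori}(i) gives $\an h_6\le C$. The next lemma is a variance computation after truncation; see Appendix~\ref{app:lemmas}.

\begin{Lemma}\label{Lem:sampling}
Let $\omega$ be a deterministic Borel function with $\pi(|\omega|>t)\le C\exp(-\kappa t^{\beta\gamma/k})$ for all $t\geq0$. Then
\[
\E\big|\tpi(\omega h)-\mP_n(u\,\omega_X)-\mQ_m(v\,\omega_Y)\big|\le C\ell^CN^{-1/2}\an h_3 .
\]
If $\omega_X=0$ and $\omega_Y=0$ a.e., then also $\E|\tpi(\omega)|\le C\ell^C/N$. The constants depend on $\omega$ only through its tail bound.
\end{Lemma}

Consider the symmetrized relative entropy between $\pi_{n,m}$ and $\tpi$,
\[
\mathcal J=\tpi\big(h(e^h-1)\big)=\pi_{n,m}(h)-\tpi(h)=\mP_n(u)+\mQ_m(v)-\tpi(h).
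\]
Lemma~\ref{Lem:sampling} with $\omega=1$ gives
\begin{equation}\label{Jfirst}
\E\mathcal J\le C\ell^CN^{-1/2}\an h_3\le C\ell^CN^{-1/2}.
\end{equation}
We have $\min(t^2,1)\le2t(e^t-1)$ for all real $t$. Splitting according to whether $\xi\ge N^{-1/4}$, and using Lemma~\ref{Lem:apriori}(ii) and $\gamma\le1$, we get
\[
\an{\min(|h|,1)}_2^2\le2N^{1/4}\E\mathcal J+(\PQ)(\xi<N^{-1/4})\le Ce^{-\kappa\ell^\gamma}.
\]
Since $|h|^3\le\min(|h|,1)(1+|h|^3)$ and $\an h_6\le C$, the Cauchy--Schwarz inequality gives the first of the two bounds
\begin{equation}\label{Jsecond}
\an h_3\le Ce^{-\kappa\ell^\gamma},\qquad\E\mathcal J\le CN^{-1/2}e^{-\kappa\ell^\gamma}.
\end{equation}
The second follows by inserting the first in \eqref{Jfirst}, because powers of $\ell$ are absorbed by decreasing $\kappa$.

\medskip\noindent{\it Step 3: Linearization for bounded $\eta$.}
Let $|\eta|\le1$ and $\zeta=\eta-\pi(\eta)-a_\eta\oplus b_\eta$. Since $\pi_{n,m}$ has marginals $\mP_n$ and $\mQ_m$, the quantity to be bounded in \eqref{remainder} is
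\begin{equation}\label{three}
\pi_{n,m}(\zeta)=\tpi(\zeta)+\tpi(\zeta h)+\tpi\big(\zeta(e^h-1-h)\big).
\end{equation}
By \eqref{normal}, $\zeta_X=0$ and $\zeta_Y=0$. By Lemma~\ref{Lem:levels}, we may take $\omega=\zeta$ in Lemma~\ref{Lem:sampling}. Together with \eqref{Jsecond}, this gives
\[
\E|\tpi(\zeta)|+\E|\tpi(\zeta h)|\le CN^{-1/2}e^{-\kappa\ell^\gamma}.
\]
For the last term of \eqref{three}, let $\bar a=1+|a_\eta|$ and $\bar b=1+|b_\eta|$. For any $M>0$,
\[
|\zeta|\le\bar a\oplus\bar b\le2M+W,\qquad W=(2\bar a\one_{\{\bar a>M\}})\oplus(2\bar b\one_{\{\bar b>M\}}).
\]
By Lemma~\ref{Lem:levels} we can choose $M\le C\ell^C$ such that $\an W_6\le1/N$. As $W$ is a direct sum, $\E\pi_{n,m}(W)=\an W_1$. Now $0\le e^t-1-t\le\min\{t(e^t-1),\,e^t+|t|\}$ for all real $t$. H\"older's inequality, \eqref{Jsecond} and Lemma~\ref{Lem:apriori}(iii) therefore give
\begin{align*}
\E\big|\tpi\big(\zeta(e^h-1-h)\big)\big|&\le2M\,\E\mathcal J+\E\pi_{n,m}(W)+\E\tpi(W|h|)\\
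&\le2M\,\E\mathcal J+\an W_1+\an\xi_{3/2}\an W_6\an h_6\le CN^{-1/2}e^{-\kappa\ell^\gamma}.
\end{align*}
By homogeneity, the theorem holds for bounded $\eta$ with $\|\eta\|_\infty$ in place of $[\eta]_\theta$.

\medskip\noindent{\it Step 4: Unbounded $\eta$.}
Let $[\eta]_\theta\le1$. Put $\eta_1=\eta\one_{K_1}$ and $\eta_j=\eta\one_{K_j\setminus K_{j-1}}$ for $j\ge2$, and let $F_j=a_{\eta_j}\oplus b_{\eta_j}$. By the projection property and Lemma~\ref{Lem:levels}, respectively,
\[
\pi(F_j^2)\le\pi(\eta_j^2)\le Ce^{2j^\theta-\kappa j^\beta},\qquad\an{F_j}_4\le Ce^{j^\theta}.
\]
Taking $s$ to be a small multiple of $j^\beta$ and using $\theta<\beta\gamma$, we obtain
\[
\|a_{\eta_j}\|^2_{L^2(\mP)}+\|b_{\eta_j}\|^2_{L^2(\mQ)}=\an{F_j}_2^2\le e^s\pi(F_j^2)+\an{F_j}_4^2\,(\PQ)(\xi<e^{-s})^{1/2}\le Ce^{-\kappa j^{\beta\gamma}}.
\]
Thus $a_\eta=\sum_ja_{\eta_j}$ and $b_\eta=\sum_jb_{\eta_j}$ converge in $L^2$ and have norms at most $C$. They solve \eqref{normal}, because $\sum_j\eta_j=\eta$ in $L^2(\pi)$. Uniqueness was shown in Remark~\ref{Rem:unique}.

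Let $R=\lceil(C_1\ell)^{1/\beta}\rceil$ for a large constant $C_1$, and write $\eta=\eta'+\eta''$ with $\eta'=\eta\one_{K_R}$. We have $\|\eta'\|_\infty\le e^{R^\theta}$ and $R^\theta=o(\ell^\gamma)$, so Step~3 bounds the contribution of $\eta'$ to \eqref{remainder} by $CN^{-1/2}e^{-\kappa\ell^\gamma}$. For $\eta''$, summing the preceding norm bounds over $j>R$ gives
\[
\E|\mP_n(a_{\eta''})+\mQ_m(b_{\eta''})|\le CN^{-1/2}e^{-\kappa R^{\beta\gamma}}\le CN^{-1/2}e^{-\kappa\ell^\gamma}.
\]
Finally, $|\eta''|\le w\oplus w$ with $w(x)=e^{|x|^\theta}\one_{\{|x|>R\}}$. Hence, if $C_1$ is large enough,
\[
\E\pi_{n,m}(|\eta''|)+\pi(|\eta''|)\le2(\mP+\mQ)(w)\le Ce^{-\kappa R^\beta}\le C/N .
\]
This proves \eqref{remainder}.\qed

\section{Central limit theorem for the Sinkhorn potentials}\label{sec:potentials}
From now on $\Omega=\R^d$ and $c(x,y)=\frac12\|x-y\|^2$. In this section (T) holds for the Euclidean norm with some $\beta\in(0,2]$. If $\beta>\sqrt2$, which includes all sub-Gaussian marginals, we set $O_\mP=O_\mQ=\R^d$. Otherwise $O_\mP$ and $O_\mQ$ denote the interiors of the convex hulls of $\supp\mP$ and $\supp\mQ$. We state the result for the sum of the potentials, which does not depend on their normalization. The space $\mathcal C^\alpha(B)$ carries the uniform norm of the derivatives up to order $\alpha$.

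\begin{Theorem}\label{Th:potentials}
For each $z=(x,y)\in O_\mP\times O_\mQ$, the system
\begin{equation}\label{normalz}
a+\AQ b=\xi(\cdot,y)-1,\qquad\AP a+b=\xi(x,\cdot)-1
\end{equation}
has a unique solution $(a^z,b^z)\in L_0^2(\mP)\times L^2_0(\mQ)$. Let $B_\mP\subset O_\mP$ and $B_\mQ\subset O_\mQ$ be compact convex sets with nonempty interior, and let $B=B_\mP\times B_\mQ$. Then, for every $\alpha\in\N$,
\[
r_{n,m}\big(f_{n,m}\oplus g_{n,m}-f\oplus g\big)\xrightarrow{w}\epsilon\,\mathbb G\qquad\text{in }\mathcal C^\alpha(B),
\]
where $\mathbb G$ is a centered Gaussian element with
\[
\E[\mathbb G(z)\mathbb G(z')]=\lambda\ip{a^z,a^{z'}}_{L^2(\mP)}+(1-\lambda)\ip{b^z,b^{z'}}_{L^2(\mQ)} .
\]
\end{Theorem}

For compact supports, integrating in $y$ against $\mQ$ separates the two potentials and recovers the central limit theorem of \cite{GLN}. Differentiating in $x$ gives the limit of the entropic map $T_{\mP,\mQ}(x)=\int y\,\xi(x,y)\,d\mQ(y)=x-\nabla f(x)$.

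\begin{Corollary}\label{Cor:map}
In the setting of Theorem~\ref{Th:potentials}, $r_{n,m}(T_{\mP_n,\mQ_m}-T_{\mP,\mQ})\xrightarrow{w}-\epsilon\nabla_x\mathbb G$ in $\mathcal C^\alpha(B_\mP;\R^d)$ for every $\alpha\in\N$.
\end{Corollary}

The proof of the theorem expresses the potentials through integrals against the coupling. The next lemma, proved in Appendix~\ref{app:lemmas}, controls the growth of the integrands.

\begin{Lemma}\label{Lem:cones}
Let $B_0$ be a compact subset of the interior of the convex hull of $\supp\mP$. There are a finite Borel partition $(E_i)$ of $\R^d$ and open balls $I_i$ with $\mP(I_i)>0$ such that $\ip{x-x',y'}\le0$ for all $x\in B_0$, $x'\in I_i$ and $y'\in E_i$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{Th:potentials}]
{\it Step 1: An exact formula.}
If $\beta\le\sqrt2$, take $(I_i,E_i)$ from Lemma~\ref{Lem:cones} applied to $(\mP,B_\mP)$, and take balls $J_j$ and a partition $(E'_j)$ from the same lemma applied to $(\mQ,B_\mQ)$. If $\beta>\sqrt2$, take $E_1=E_1'=\R^d$ and any balls with $\mP(I_1)>0$ and $\mQ(J_1)>0$. Define the following functions of $(x',y')$:
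\[
\phi_i^x=\one_{I_i\times E_i}e^{\ip{x-x',y'}},\qquad\psi_j^y=\one_{E'_j\times J_j}e^{\ip{x',y-y'}},\qquad\chi_{ij}=\one_{I_i\times J_j}e^{-\ip{x',y'}}.
\]
Let $\rho=e^{f-\|\cdot\|^2/2}\mP$ and $\tau=e^{g-\|\cdot\|^2/2}\mQ$, so that $d\pi=e^{\ip{x',y'}}d\rho(x')d\tau(y')$. Put
\[
\tau_i(x)=\int_{E_i}e^{\ip{x,y'}}d\tau(y'),\qquad\rho_j(y)=\int_{E_j'}e^{\ip{x',y}}d\rho(x').
\]
Then $\pi(\phi_i^x)=\rho(I_i)\tau_i(x)$, $\pi(\psi_j^y)=\rho_j(y)\tau(J_j)$ and $\pi(\chi_{ij})=\rho(I_i)\tau(J_j)\in(0,\infty)$. By \eqref{system},
\begin{equation}\label{exact}
f(x)+g(y)=\frac{\|x\|^2+\|y\|^2}2-\log Z(x,y),\qquad Z(x,y)=\sum_{i,j}\tau_i(x)\rho_j(y)=\sum_{i,j}\frac{\pi(\phi_i^x)\,\pi(\psi_j^y)}{\pi(\chi_{ij})}.
\end{equation}
The same formula, with the same test functions, expresses $f_{n,m}\oplus g_{n,m}$ through $\pi_{n,m}$ as soon as all the $\mP_n(I_i)$ and $\mQ_m(J_j)$ are positive. This event has probability tending to one.

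\smallskip\noindent{\it Step 2: Functional convergence of the integrals.}
Let $\omega^z$ be one of the test functions above, regarded as indexed by $z\in B$, and let $\partial$ be a partial derivative of any order in $z$. If $\beta\le\sqrt2$, then $\partial\omega^z$ has polynomial growth in $(x',y')$, uniformly in $z$, by Lemma~\ref{Lem:cones}. If $\beta>\sqrt2$, it has at most exponential growth, and we can choose $1<\theta<\beta^2/2=\beta\gamma$. In both cases $\sup_{z\in B}[\partial\omega^z]_\theta<\infty$ for an admissible $\theta$.

Set $Y_{n,m}(z)=r_{n,m}(\pi_{n,m}-\pi)(\omega^z)$. Differentiation under the integral and Theorem~\ref{Th:couplings} give $\sup_{n,m}\sup_{z\in B}\E|\partial Y_{n,m}(z)|<\infty$ for each $\partial$. So $Y_{n,m}$ is bounded in mean in the Sobolev space $W^{\alpha+2d+2,1}$ of the interior of $B$. This space embeds continuously in $\mathcal C^{\alpha+1}(B)$, hence compactly in $\mathcal C^\alpha(B)$, which proves tightness. By Corollary~\ref{Cor:couplings} and the Cram\'er--Wold device, the finitely many processes $Y_{n,m}$ converge jointly in $\mathcal C^\alpha(B)$ to a centered Gaussian element.

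\smallskip\noindent{\it Step 3: Identification of the limit.}
Products are Fr\'echet differentiable in the Banach algebra $\mathcal C^\alpha(B)$, and so are inverses and logarithms at positive functions. The delta method applied to \eqref{exact} thus gives a centered Gaussian limit in $\mathcal C^\alpha(B)$. It also gives, for each $z$,
\[
(f_{n,m}\oplus g_{n,m}-f\oplus g)(z)=-(\pi_{n,m}-\pi)(\eta^z)+o_\P(N^{-1/2}),
\]
where
\[
\eta^z=\frac1{Z(z)}\sum_{i,j}\Big(\frac{\rho_j(y)}{\rho(I_i)}\phi_i^x+\frac{\tau_i(x)}{\tau(J_j)}\psi_j^y-\frac{\tau_i(x)\rho_j(y)}{\rho(I_i)\tau(J_j)}\chi_{ij}\Big).
\]
In the first marginal of the signed measure $\eta^z\pi$, the terms $\phi_i^x$ and $\chi_{ij}$ cancel. The terms $\psi_j^y$ add up to $e^{\ip{\cdot,y}}\rho/\sum_j\rho_j(y)=\xi(\cdot,y)\mP$. Thus $\eta^z_X=\xi(\cdot,y)$ and $\pi(\eta^z)=1$, and by symmetry $\eta_Y^z=\xi(x,\cdot)$. So \eqref{normalz} is the system \eqref{normal} for $\eta^z$, and Theorem~\ref{Th:couplings} gives both its solution and the covariance. Every $z\in O_\mP\times O_\mQ$ belongs to some admissible $B$, so the proof is complete.
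\end{proof}

\section{Weak limit of the divergence}\label{sec:div}
In this section we do not assume (T). For a probability $\mu$ on $\R^d$ with finite second moment, the coupling $\pi_{\mu,\mu}$ is symmetric, so its two potentials can be taken equal. We call their common value $f_\mu$. With $\mQ=\mP$, define
\[
\mathcal T(\mP)=\int\xi(x,x)\,d\mP(x)=\int e^{2f_\mP/\epsilon}\,d\mP .
\]

\begin{Theorem}\label{Th:div}
Let $\mP$ have finite second moment, let $\mP_n$ and $\mP'_m$ be independent empirical measures of $\mP$, and suppose that $n,m\to\infty$ with $m/(n+m)\to\lambda\in(0,1)$.
\begin{enumerate}[(i)]
\item If $\mathcal T(\mP)<\infty$, then $\AP$ is of trace class on $L^2_0(\mP)$, with eigenvalues $s_j\in[0,1)$, and
\[
\frac{nm}{n+m}D_\epsilon(\mP_n,\mP_m')\xrightarrow{w}\frac\epsilon2\sum_j\frac{s_j}{1-s_j^2}Z_j^2,
\]
where the $Z_j$ are independent standard normal variables.
\item If $\mathcal T(\mP)=\infty$, then $\frac{nm}{n+m}D_\epsilon(\mP_n,\mP'_m)\to\infty$ in probability.
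\end{enumerate}
\end{Theorem}

Since $f_\mP(x)\le\mP(c(x,\cdot))$, case (i) applies whenever $\int e^{t\|x\|^2}d\mP<\infty$ for some $t>1/\epsilon$. It also applies to every Gaussian law. Indeed, in dimension one $\pi_{\mP,\mP}$ is then bivariate normal with a correlation $\varrho\in(0,1)$, a direct integration gives $\mathcal T(\mP)=1/(1-\varrho)$, and $\mathcal T$ is multiplicative over products. Proposition~\ref{Prop:nogap} gives a sub-Gaussian law in case (ii).

Let $\cH$ be the reproducing kernel Hilbert space of $\kk(x,y)=e^{-\|x-y\|^2/2}$, and write $\kk_x=\kk(x,\cdot)$. For compact supports the next lemma is known \cite{Feydy,LLMST}. Appendix~\ref{app:lemmas} proves it in the form we need.

\begin{Lemma}\label{Lem:RKHS}
Let $\epsilon=1$ and let $\mu,\nu$ have finite second moments. Then $0\le f_\mu(x)\le\mu(c(x,\cdot))$, the function $H_\mu=e^{-f_\mu}$ is a unit vector of $\cH$, and
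\[
\|\phi/H_\mu\|_{L^2(\mu)}\le\|\phi\|_\cH,\qquad\ip{\phi,H_\mu}_\cH=\mu(\phi/H_\mu)\qquad\text{for all }\phi\in\cH .
\]
Moreover, $D_1(\mu,\nu)\ge\frac12\|H_\mu-H_\nu\|_\cH^2$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{Th:div}(i)]
Inner products and norms are those of $\cH$. Let $\Psi(x)=e^{f_\mP(x)}\kk_x-H_\mP$. By Lemma~\ref{Lem:RKHS},
\[
\xi(x,y)=1+\ip{\Psi(x),\Psi(y)},\qquad\mP(\|\Psi\|^2)=\mathcal T(\mP)-1<\infty,\qquad\mP(\Psi)=0 .
\]
The covariance operator $\Lambda=\mP(\Psi\otimes\Psi)$ is of trace class. So is the integral operator with the Gram kernel $\xi-1$, which is $\AP$ on $L_0^2(\mP)$, and the two have the same nonzero eigenvalues. These lie in $(0,1]$. The value $1$ is excluded by the injectivity in Remark~\ref{Rem:unique}, which uses only $\xi>0$. Hence $\|\Lambda\|<1$.

Let each of $\mu,\nu$ be one of $\mP_n,\mP'_m$, possibly the same one, and put $w_\mu=\mu(\Psi)$. Since $\Psi$ is square integrable, $w_\mu=O_\P(n^{-1/2})$, $\mu(\Psi\otimes\Psi)=\Lambda+o_\P(1)$ in operator norm, and the maximum of $\|\Psi\|$ over the two samples is $o_\P(\sqrt n)$. Choose $\delta_n\to0$ with $\sqrt n\delta_n\to\infty$ so slowly that $\delta_n$ times this maximum is $o_\P(1)$.

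\smallskip\noindent{\it The empirical potentials.}
On the ball $\mathcal B=\{b\in\cH:\|b\|\le\delta_n\}$, with probability tending to one, we can define
\[
F_\mu(b)=\mu\Big(\frac\Psi{1+\ip{\Psi,b}}\Big),\qquad z_\mu(b)=\mu\Big(\frac1{1+\ip{\Psi,b}}\Big)=1-\ip{F_\mu(b),b},\qquad G_\mu=\frac{F_\mu}{z_\mu}.
\]
Uniformly on $\mathcal B$, the derivative of $F_\mu$ is $-\mu(\Psi\otimes\Psi/(1+\ip{\Psi,b})^2)=-\Lambda+o_\P(1)$, and $F_\mu=O_\P(\delta_n)$. It follows that the derivative of $G_\mu$ is also $-\Lambda+o_\P(1)$ uniformly. Moreover $G_\mu(0)=w_\mu=o_\P(\delta_n)$. So, with probability tending to one, $(a,b)\mapsto(G_\mu(b),G_\nu(a))$ maps $\mathcal B^2$ to itself and has Lipschitz constant at most $(1+\|\Lambda\|)/2$ in the maximum norm. Its fixed point $(a,b)$ is $O_\P(n^{-1/2})$ and satisfies
\begin{equation}\label{fixed}
a=w_\mu-\Lambda b+o_\P(n^{-1/2}),\qquad b=w_\nu-\Lambda a+o_\P(n^{-1/2}).
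\end{equation}
At this point $z_\mu(b)(1+\ip{a,b})=1$ and $\int\xi(x,y)(1+\ip{\Psi(x),b})^{-1}d\mu(x)=z_\mu(b)(1+\ip{\Psi(y),a})$. The symmetric identities hold for $\nu$. Hence
\[
\frac{(1+\ip{a,b})\,\xi(x,y)}{(1+\ip{\Psi(x),b})(1+\ip{\Psi(y),a})}
\]
is the density with respect to $\mu\otimes\nu$ of a coupling of $\mu$ and $\nu$. By its form, this coupling is $\pi_{\mu,\nu}$.

\smallskip\noindent{\it Expansion of the cost.}
Put $\mathcal R=(1-\Lambda^2)^{-1}$. Taylor's formula and \eqref{fixed} give, up to terms $o_\P(1/n)$,
\begin{align*}
S_1(\mu,\nu)-\mu(f_\mP)-\nu(f_\mP)&=\log(1+\ip{a,b})-\mu\big(\log(1+\ip{\Psi,b})\big)-\nu\big(\log(1+\ip{\Psi,a})\big)\\
&=\ip{a,b}-\ip{w_\mu,b}-\ip{w_\nu,a}+\tfrac12\ip{b,\Lambda b}+\tfrac12\ip{a,\Lambda a}\\
&=-\tfrac12\ip{w_\mu,b}-\tfrac12\ip{w_\nu,a}\\
&=-\ip{w_\mu,\mathcal Rw_\nu}+\tfrac12\ip{w_\mu,\mathcal R\Lambda w_\mu}+\tfrac12\ip{w_\nu,\mathcal R\Lambda w_\nu}.
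\end{align*}
Applying this to the three terms of the divergence yields
\[
D_1(\mP_n,\mP_m')=\tfrac12\ip{w,\mathcal Rw}+o_\P(1/n),\qquad w=(\mP_n-\mP'_m)(\Psi).
\]
By the central limit theorem in Hilbert space, $r_{n,m}w\xrightarrow{w}\mathcal N(0,\Lambda)$. Diagonalizing $\Lambda$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:div}(ii)]
Replacing $\R^d$ by the affine hull of $\supp\mP$, we may assume that the interior $O$ of the convex hull of $\supp\mP$ is nonempty. We condition on the first sample. By dominated convergence, it suffices to treat a deterministic sequence $\mP_n$ that converges weakly to $\mP$ and has bounded second moments. Write $H_n=H_{\mP_n}$ and $\nu=\mP_m'$.

\smallskip\noindent{\it A family of bounded test functions.}
By Lemma~\ref{Lem:RKHS}, $e^{-C(1+\|x\|^2)}\le H_n(x)\le1$. Also $H_n$ is $1$-Lipschitz, since $\|\kk_x-\kk_y\|_\cH\le\|x-y\|$. Let $H_*$ be a locally uniform limit along a subsequence. Along it, the tight sequence $\pi_{\mP_n,\mP_n}$ converges to the measure with density $\kk(x,y)/(H_*(x)H_*(y))$ with respect to $\mP\otimes\mP$. This measure is a coupling, so it equals $\pi_{\mP,\mP}$. By continuity $H_*=H_\mP$ on $\supp\mP$. By the Arzel\`a--Ascoli theorem, the whole sequence $H_n$ therefore converges to $H_\mP$ on $\supp\mP$.

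Fix $x\in O$ and apply Lemma~\ref{Lem:cones} with $B_0=\{x\}$. For $x'\in I_i$ and $y\in E_i$ we have $\kk(x',y)\ge\kappa\,\kk(x,y)$, with $\kappa$ depending on $x$. Since $f_{\mP_n}\ge0$, \eqref{system} gives
\[
H_n(y)\ge\int\kk(x',y)\,d\mP_n(x')\ge\kappa\,\kk_x(y)\min_i\mP_n(I_i).
\]
So $\kk_x/H_n$ is bounded uniformly for large $n$. The functions in $\cH$ are real analytic, so the span of $\{\kk_x:x\in O\}$ is dense and contains an orthonormal basis $(\phi_j)$ of $\cH$. For fixed $M$, the vectors $\psi_n=(\phi_1,\dots,\phi_M)/H_n$ are then uniformly bounded for large $n$, and they converge $\mP$-a.e.\ to $\psi=(\phi_1,\dots,\phi_M)/H_\mP$.

Let $\Sigma_M$ be the covariance matrix of $\psi$ under $\mP$. Lemma~\ref{Lem:RKHS} gives $\Sigma_M\le\mP(\psi\psi^\top)\le\mathrm{Id}$ and $\|\mP(\psi)\|\le1$. Since $\sum_j\phi_j(x)^2=\kk(x,x)=1$,
\begin{equation}\label{trace}
\tr\Sigma_M\ge\mP(\|\psi\|^2)-1\longrightarrow\mathcal T(\mP)-1=\infty\qquad\text{as }M\to\infty .
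\end{equation}

\smallskip\noindent{\it Lower bound on the divergence.}
Let $\Delta=H_\nu-H_n$. By Lemma~\ref{Lem:RKHS}, every $\phi\in\cH$ satisfies
\[
\Big|(\nu-\mP_n)\Big(\frac\phi{H_n}\Big)\Big|=\Big|\nu\Big(\frac\phi{H_n}\frac\Delta{H_\nu}\Big)+\ip{\phi,\Delta}_\cH\Big|\le\|\Delta\|_\cH\big(\|\phi/H_n\|_{L^2(\nu)}+\|\phi\|_\cH\big).
\]
With probability tending to one, $\nu(\psi_n\psi_n^\top)\le4\,\mathrm{Id}$. On this event, the supremum over unit vectors $\phi$ in the span of $\phi_1,\dots,\phi_M$ gives $\|(\nu-\mP_n)(\psi_n)\|\le3\|\Delta\|_\cH$. Hence
\[
18\,m\,D_1(\mP_n,\nu)\ge\|Y_n+y_n\|^2,\qquad Y_n=\sqrt m(\nu-\mP)(\psi_n),\quad y_n=\sqrt m(\mP-\mP_n)(\psi_n).
\]
Here $y_n$ is deterministic, and $Y_n\xrightarrow{w}Y\sim\mathcal N(0,\Sigma_M)$ by Lindeberg's theorem. If $Y_n'$ is an independent copy of $Y_n$, then $\P(\|Y_n+y_n\|\le t)^2\le\P(\|Y_n-Y_n'\|\le2t)$. Therefore, for all $t>0$ and all $M$,
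\[
\limsup_n\P\big(18\,m\,D_1(\mP_n,\nu)\le t^2\big)^2\le\P(\|Y\|^2\le2t^2).
\]
The variable $\|Y\|^2$ has mean $\tr\Sigma_M$ and variance $2\tr\Sigma_M^2\le2\tr\Sigma_M$. By \eqref{trace} and Chebyshev's inequality, the right-hand side tends to $0$ as $M\to\infty$.
\end{proof}

\appendix
\section{Proofs of the lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{Lem:apriori}]
(i) Let $(f',g')$, $\xi'$ and $\pi'$ be the potentials, density and coupling of a pair $(\mu,\nu)$, normalized by $\nu(g')=0$. Then $\mu(f')=S_1(\mu,\nu)\ge0$. As in \cite{MNW}, Jensen's inequality in \eqref{system} gives $f'(x)\le\nu(c(x,\cdot))$ and $g'(y)\le\mu(c(\cdot,y))$. So the positive parts $f'_+$ and $g'_+$ have $L^q$ norms at most $\|c\|_{L^q(\mu\otimes\nu)}$. For the negative parts, note that
\[
-f'(x)=g'(y)-c(x,y)-\log\xi'(x,y)\le g'_+(y)+(\log\xi')_-(x,y).
\]
Since $\pi'(\xi'<e^{-t})\le e^{-t}$, we have $\|(\log\xi')_-\|_{L^q(\pi')}\le\Gamma(q+1)^{1/q}\le q$. Taking norms in $L^q(\pi')$ gives
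\[
\|f'\|_{L^q(\mu)}\le2\|c\|_{L^q(\mu\otimes\nu)}+q,
\]
and the same bound holds for $g'$. Apply this to $(\mP,\mQ)$ and to $(\mP_n,\mQ_m)$, and take $L^q$ norms over the samples. This proves (i), because $\an c_q\le Cq^{1/\gamma}$ by (C) and (T).

(ii) By (i), $\an{\log\xi}_q\le Cq^{1/\gamma}$. For large $s$, apply Markov's inequality with $q=(s/(eC))^\gamma$.

(iii) If $(x,y)$ and $(x',y')$ lie in one cell $I\times J$, then $\xi(x,y)\xi(x',y')\le e^{2C_0}\xi(x,y')\xi(x',y)$. Integrating $(x',y')$ over the cell against $\PQ$ gives $\xi\,\pi(I\times J)\le e^{2C_0}$ a.e.\ on the cell. Thus each cell contributes at most $e^{2C_0}$ to $\int_{K_R}\xi\,d\pi$, which is the first claim. By H\"older's inequality on each set $K_j\setminus K_{j-1}$,
\[
\int\xi^{7/4}d(\PQ)=\pi(\xi^{3/4})\le C+\sum_{j\ge2}(Cj^k)^{3/4}\pi(K_{j-1}^c)^{1/4}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:sampling}]
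Choose $R,M\le C\ell^C$ such that $G=K_R\cap\{|\omega|\le M\}$ satisfies $\pi(G^c)\le N^{-9}$. Write $\omega\xi=F_1+F_2$ with $F_1=\omega\xi\one_G$. By Lemma~\ref{Lem:apriori}(iii), $\an{F_1}_2\le C\ell^C$. By the same lemma and H\"older's inequality,
\[
\an{F_2}_{3/2}^{3/2}=\int_{G^c}\xi^{1/2}|\omega|^{3/2}d\pi\le\pi(\xi^{3/4})^{2/3}\,\pi(|\omega|^9)^{1/6}\,\pi(G^c)^{1/6}\le CN^{-3/2}.
\]
Let $e_1=\int(\omega\xi)(\cdot,y)\,d(\mQ_m-\mQ)(y)$. We treat $F_1$ by computing a variance conditionally on the first sample, and $F_2$ by Jensen's inequality. This gives
\[
\an{e_1}_{3/2}\le m^{-1/2}\an{F_1}_2+2\an{F_2}_{3/2}\le C\ell^CN^{-1/2}.
\]
The same bound holds for $e_2=\int(\omega\xi)(x,\cdot)\,d(\mP_n-\mP)(x)$. Since
\[
\tpi(\omega h)-\mP_n(u\,\omega_X)-\mQ_m(v\,\omega_Y)=\mP_n(ue_1)+\mQ_m(ve_2),
\]
H\"older's inequality proves the first claim. If $\omega_X$ and $\omega_Y$ vanish, then $\tpi(\omega)=\iint\omega\xi\,d(\mP_n-\mP)\,d(\mQ_m-\mQ)$ almost surely. The mean absolute value of this integral is at most $(nm)^{-1/2}\an{F_1}_2+4\an{F_2}_1\le C\ell^C/N$.
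\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:cones}]
For each unit vector $e$ there is $x_e\in\supp\mP$ with $\ip{x_e,e}>\max_{x\in B_0}\ip{x,e}$. By continuity, $\ip{x-x',e'}\le0$ for all $x\in B_0$, all $x'$ in an open ball around $x_e$, and all $e'$ in a neighborhood of $e$. Finitely many of these neighborhoods cover the sphere. Make them disjoint, let the $E_i$ be the cones they generate without the origin, and add the origin to $E_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:RKHS}]
The upper bound on $f_\mu$ follows from Jensen's inequality in \eqref{system}, since $\mu(f_\mu)=S_1(\mu,\mu)/2\ge0$. For a bounded Borel function $\psi$ with bounded support, the element $\int\psi(x)e^{f_\mu(x)}\kk_x\,d\mu(x)$ of $\cH$ is thus well defined. Its squared norm is $\int\psi(x)\psi(y)\,d\pi_{\mu,\mu}\le\|\psi\|^2_{L^2(\mu)}$. Hence $|\mu(\psi\phi e^{f_\mu})|\le\|\phi\|_\cH\|\psi\|_{L^2(\mu)}$, which proves the norm inequality.

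In particular, $\phi\mapsto\mu(\phi e^{f_\mu})$ is a bounded linear functional on $\cH$. By \eqref{system}, its Riesz representative takes the value $\mu(\kk_xe^{f_\mu})=H_\mu(x)$ at $x$. Choosing $\phi=H_\mu$ gives $\|H_\mu\|_\cH=1$, and so $H_\mu\le1$. Finally, the pair $(f_\mu,f_\nu)$ in \eqref{dual} gives $D_1(\mu,\nu)\ge1-\ip{H_\mu,H_\nu}_\cH=\frac12\|H_\mu-H_\nu\|^2_\cH$.
\end{proof}

\section{The counterexamples}\label{app:examples}
If $\mu$ is discrete with finite second moment, then
\begin{equation}\label{discrete}
\pi_{\mu,\mu}(\{(x,y)\})=\alpha(x)\alpha(y)e^{-\|x-y\|^2/2},\qquad\text{where }\alpha(x)=e^{f_\mu(x)}\mu(\{x\}).
\end{equation}
The diagonal term shows that $\alpha(x)^2\le\mu(\{x\})$.

\begin{proof}[Proof of Proposition~\ref{Prop:nogap}]
Let $\mP=\sum_{j\ge1}p_j\delta_{x_j}$, with $x_j=2^j$ and $p_j$ proportional to $e^{-x_j^2/8}$. This law is sub-Gaussian. Put $d_j=\pi(\{(x_j,x_j)\})$. Since $|x_i-x_j|\ge x_j/2$ for $i\ne j$, \eqref{discrete} gives
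\[
0\le p_j-d_j\le\sqrt{p_j}\,e^{-x_j^2/8}\sum_i\sqrt{p_i}\le Cp_j^{3/2}.
\]
So $d_j/p_j\to1$, and $\int\xi(x,x)\,d\mP=\sum_jd_j/p_j=\infty$. The centered functions $\phi_j=(\one_{\{x_j\}}-p_j)/\sqrt{p_j}$ have norm at most $1$ and satisfy $\ip{\phi_j,\AP\phi_j}_{L^2(\mP)}=d_j/p_j-p_j\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:moments}]
Write $w_q(x)=\exp(\log^q(e+\|x\|))$. The idea is to add an atom that exchanges mass with the rest of the measure mainly through a very long path.

\smallskip\noindent{\it Step 1: A small perturbation with a large variance.}
Let $\mu$ be a probability with finite support $S\subset\mathbb Z^2$ containing $0$. Let $\eta:S^2\to[-1,1]$ be antisymmetric, and fix $q\ge1$. We construct, for large integers $R$, a probability $\mu'$ with finite support $S'$, where $S\subset S'\subset\mathbb Z^2$, and an antisymmetric extension $\eta':(S')^2\to[-1,1]$ of $\eta$ such that
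\begin{equation}\label{perturb}
\int w_q\,d|\mu'-\mu|\to0,\qquad\|a_{\eta'}\|_{L^2(\mu')}\to\infty\qquad\text{as }R\to\infty .
\end{equation}
In this step, $\pi$ and the solutions of \eqref{normal} refer to the pair $(\mu',\mu')$.

Assume that $R\ge3$ and that $S$ lies in the open ball of radius $R$ around $0$. Put $x_*=(0,3R)$, $t=1/(Rw_q(x_*))$ and $L=\lceil R/t\rceil\ge3R$. Let $\Gamma$ be the set of lattice points on the polygonal path
\[
(0,0)\to(L,0)\to(L,3R)\to x_*,
\]
and let $s(x)$ be the arc length from $0$ to $x\in\Gamma$. With $t'=1/(R\max_\Gamma w_q)$, define
\[
\mu'=(1-t-t')\mu+t\,\delta_{x_*}+t'\,\mathrm{Unif}(\Gamma),\qquad S'=S\cup\Gamma .
\]
Then $\int w_q\,d|\mu'-\mu|\le2(\mu(w_q)+1)/R$. The logarithms of $L$, of $|S'|$ and of $1/\min_{x\in S'}\mu'(\{x\})$ are bounded by a power of $\log R$, so these three quantities are $e^{o(R)}$.

Let $W=0$ on $S$ and $W=(s-2R)_+/(2R)$ on $\Gamma$. This is consistent, and $W$ vanishes at all points of $S'$ within distance $R$ of $S$. Two points of $\Gamma$ at distance at most $R$ lie on the same segment or on adjacent segments, so their arc lengths differ by at most $2R$. Thus $|W(x)-W(y)|\le1$ whenever $\|x-y\|\le R$. On the other hand $W(x_*)\ge L/R\ge1/t$, so
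\[
\operatorname{Var}_{\mu'}(W)\ge\mu'(S)\,t\,W(x_*)^2\ge\mu'(S)/t\to\infty .
\]

Let $\chi(x,y)$ be $W(x)-W(y)$ truncated to $[-1,1]$, and let $\chi_0(x,y)=W(x)-W(y)-\chi(x,y)$. The function $\chi_0$ is bounded by $e^{o(R)}$ and vanishes when $\|x-y\|\le R$. In \eqref{discrete} for $\mu'$ we have $\alpha\le1$, and hence $\alpha(x)\ge\mu'(\{x\})/|S'|\ge e^{-o(R)}$ by the marginal constraint. The upper bound on $\alpha$ gives
\[
\|a_{\chi_0}\oplus b_{\chi_0}\|_{L^2(\pi)}\le\|\chi_0\|_{L^2(\pi)}\le e^{-R^2/4+o(R)}.
\]
By the lower bound, each pair $(x,y)\in(S')^2$ with $\|x-y\|\le\max(1,\operatorname{diam}S)$ has $\pi$-mass at least $e^{-o(R)}$. Comparing the values of $a_{\chi_0}\oplus b_{\chi_0}$ at $(x,y)$ and $(y,y)$ gives $|a_{\chi_0}(x)-a_{\chi_0}(y)|\le e^{-R^2/4+o(R)}$ for these pairs. They connect $S'$, and $a_{\chi_0}$ is centered, so $\|a_{\chi_0}\|_\infty\to0$. Consequently the norm of $a_\chi=W-\mu'(W)-a_{\chi_0}$ tends to infinity.

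The function $\chi$ is antisymmetric and vanishes on $S^2$. Extend $\eta$ by zero. Both functions $\eta\pm\chi$ are then admissible extensions, and by the triangle inequality one of them satisfies $\|a_{\eta\pm\chi}\|\ge\|a_\chi\|$. This proves \eqref{perturb}.

\smallskip\noindent{\it Step 2: Iteration.}
Start from $\mu_0=\delta_0$, $\eta_0=0$ and $n_0=1$. By Step~1, choose $(\mu_j,\eta_j)$, with $\eta_j$ extending $\eta_{j-1}$, such that
\[
\int w_j\,d|\mu_j-\mu_{j-1}|\le2^{-j}/n_{j-1},\qquad\|a_{\eta_j}\|_{L^2(\mu_j)}\ge j^2 .
\]
Antisymmetry gives $\pi_{\mu_j,\mu_j}(\eta_j)=0$. By Corollary~\ref{Cor:couplings}, there is $n_j>n_{j-1}$ such that, when both samples are drawn from $\mu_j$,
\[
\P\big(\sqrt{n_j}\,|\pi_{n_j,n_j}(\eta_j)|\le j\big)\le1/j .
\]
The $\mu_j$ converge in total variation to a probability $\mP$. It satisfies $\mP(w_q)<\infty$ for all $q$, and $\int d|\mP-\mu_j|\le2^{-j}/n_j$. Let $\eta$ be the common extension of the $\eta_j$, equal to zero elsewhere. It is bounded and antisymmetric, so $\pi_{\mP,\mP}(\eta)=0$. We can couple $2n_j$ draws from $\mP$ with $2n_j$ draws from $\mu_j$ so that they all agree with probability at least $1-2^{1-j}$. Hence, for samples from $\mP$, $\sqrt{n_j}\,|\pi_{n_j,n_j}(\eta)|\to\infty$ in probability.
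\end{proof}

\end{document}
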